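\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm:gluing}}
\newtheorem*{thmB}{Theorem~\ref{thm:ribbon}}
\newtheorem*{thmC}{Corollary~\ref{cor:doubles}}
\newtheorem*{thmD}{Corollary~\ref{cor:complete}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}{Question}[section]
\newtheorem{problem}[question]{Problem}

\newcommand{\bdry}{\partial}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calT}{\mathcal{T}}

\begin{document}
\title{Gluing tight contact structures and non-loose boundaries of ribbons}
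\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contact $3$--manifold that becomes tight when cut along a convex surface with $\bdry$--parallel dividing set is itself tight, and its contact structure determines that of the cut manifold. Apart from spheres, no other convex surface always preserves tightness under gluing. Consequently a Legendrian graph is non-loose exactly when the transverse boundary of its ribbon is non-loose.
\end{abstract}

\maketitle

\section{Introduction}

A contact $3$--manifold is {\em tight} when it has no overtwisted disk, and {\em universally tight} when its universal cover has none. A knot, link, or graph in an overtwisted manifold is {\em non-loose} when every overtwisted disk meets it. To prove non-looseness is therefore to prove that a complement is tight. One may cut the complement along a convex surface and study the simpler manifold that results, but tightness usually does not survive regluing. In this article we determine the convex surfaces for which it always does. Our manifolds are oriented and our contact structures are positive and co-oriented. If a convex surface has boundary, we require each boundary component to be Legendrian and to meet the dividing set.

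Three terms are needed to state the results.
\begin{itemize}
\item A dividing set $\Gamma \subset \Sigma$ is {\em $\bdry$--parallel} if each of its components is an arc cutting off a half-disk that contains no other component.
\item Gluing along $(\Sigma,\Gamma)$ {\em preserves tightness} if a contact manifold is tight whenever it becomes tight after being cut along a properly embedded convex copy of $(\Sigma,\Gamma)$.
\item The {\em ribbon} of a Legendrian graph is its thickening to a surface tangent to the contact planes along the graph. The boundary of a ribbon is a transverse link.
\end{itemize}
Gluing along a convex sphere preserves tightness by a theorem of Colin \cite{colinspheres}. Any other surface with a contractible dividing curve has an overtwisted neighborhood. For the remaining surfaces we have the following.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a connected convex surface, other than a sphere, whose dividing set $\Gamma$ has no contractible closed curve. Gluing along $(\Sigma,\Gamma)$ preserves tightness if and only if $\Gamma$ is $\bdry$--parallel.
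\end{thm}

\begin{proof}
Theorem~\ref{thm:gluing} shows that the condition is sufficient, and Proposition~\ref{prop:converse} shows that it is necessary.
\end{proof}

The main work is in the first of these, which also says that no information is lost in the gluing.

\begin{thmA}
Let $N$ be obtained by cutting a compact $3$--manifold $M$ along a properly embedded convex surface with $\bdry$--parallel dividing set. Every tight contact structure on $N$ glues to a tight contact structure on $M$. Two tight structures on $N$ are isotopic rel boundary if the glued structures on $M$ are.
\end{thmA}

With ``universally tight'' in place of ``tight'', and for an incompressible surface in an irreducible manifold, the first assertion is the gluing theorem of convex decomposition theory, due to Colin \cite{colingluing} and Honda-Kazez-Mati\'c \cite[Theorem 2.7]{HKMconvex}. Their argument passes to covers, and so it does not apply to structures that are merely tight. The first assertion was also known for disks \cite{hondagluing}, and when the structure on $N$ has non-zero contact invariant in sutured Floer homology \cite{HKMsutured}. The latter rests on Juh\'asz's decomposition theorem \cite{juhasz}, of which Theorem~\ref{thm:gluing} is a geometric counterpart.

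Our first application answers a question of Baker-Onaran \cite[Question 1.2]{BOribbons}. They had obtained the conclusion for graphs with universally tight exterior and for connected graphs with their Tight Reattachment Property.

\begin{thmB}
A Legendrian graph in a closed contact $3$--manifold has tight complement if and only if the boundary of its ribbon has tight complement.
\end{thmB}

In their study of the depth and tension of non-loose knots, Baker-Onaran determine when a transverse push-off $T_\pm(L)$ of a Legendrian knot $L$ is loose, and they ask when Whitehead doubles of non-loose knots are loose \cite[\S\S 5, 6]{BO}. Both push-offs of a non-loose knot may be loose. Taken together, they never are.

\begin{thmC}
For a Legendrian knot $L$ in a closed overtwisted contact manifold, the following are equivalent: $L$ is non-loose; the link $T_+(L) \cup T_-(L)$ is non-loose; the transverse Whitehead double of $L$ is non-loose.
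\end{thmC}

The second assertion of Theorem~\ref{thm:gluing} gives a uniqueness theorem for ribbons, Theorem~\ref{thm:unique}. It has content in tight manifolds as well.

\begin{thmD}
Let $L_0$ and $L_1$ be oriented Legendrian knots with tight, hyperbolic complements in a closed contact manifold. If the ordered links $T_+(L_i) \cup T_-(L_i)$ are transversely isotopic, then a contactomorphism smoothly isotopic to the identity takes $L_0$ to $L_1$. In the standard $3$--sphere, $L_0$ and $L_1$ are Legendrian isotopic.
\end{thmD}

Here is the idea behind Theorem~\ref{thm:gluing}. As $\Sigma$ is isotoped, its dividing set acquires pairs of parallel closed curves and the cut manifold changes. We cap off the two copies of $\Sigma$, in all possible ways, with tight product layers that restore the $\bdry$--parallel dividing set. We then take a weighted sum of the results in the rational vector space spanned by the tight structures on $N$. The weights come from inverting the matrix that records which pairs of caps stack to a tight layer. Once this matrix is known to be invertible, the sum is an isotopy invariant that vanishes on overtwisted structures. We reduce invertibility to the meander determinant of Di Francesco-Golinelli-Guitter \cite{DGG}.

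Following a convex surface through an isotopy in discrete steps is the method of Colin \cite{colinspheres} and Honda \cite{hondagluing}. Our layers are morphisms in Honda's contact category \cite{hondatian}, and related layers over closed surfaces are classified in \cite{HKMhyperbolic}. Mathews \cite{mathews} studies the relation between tightness and the connectivity of a pair of chord diagrams. Pairing formal linear combinations of manifolds is in the spirit of the universal construction of \cite{BHMV}.

\subsection{Outline}
Section~\ref{sec:prelim} collects what we need about convex surfaces, bypasses, and meanders. Section~\ref{sec:layers} introduces layers and proves that their pairing is perfect. Section~\ref{sec:gluing} constructs the invariant and proves the gluing theorem and its converse. Section~\ref{sec:ribbons} contains the applications to ribbons, and section~\ref{sec:prob} lists some open problems.

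\section{Preliminaries}\label{sec:prelim}

\subsection{Convex surfaces}

Our references are \cite{giroux, honda}. The dividing set $\Gamma$ of a convex surface $\Sigma$ cuts it into positive and negative {\em regions}, whose unions are $\Sigma_+$ and $\Sigma_-$. After the usual perturbation, each boundary component has a {\em standard collar}: there are coordinates in which $\Sigma = \{t=0,\ y \geq 0\}$ and the contact form is
\[ \cos(nx)\,dt + \sin(nx)\,dy, \qquad x \in \R/2\pi\Z. \]
When $\Sigma$ is properly embedded in $M$, the boundary $\bdry M$ is convex and is given by $y=0$.

Contact structures on a compact manifold are considered with a prescribed characteristic foliation on the boundary, which isotopies must preserve. This foliation determines the germ along the boundary up to isotopy. Corners are rounded as in \cite{honda}. We use the following standard facts.
\begin{itemize}
\item[(C1)] Any foliation divided by $\Gamma$ is realized by a small isotopy of $\Sigma$ through convex surfaces. In particular, a collection of curves and arcs can be made Legendrian if it is {\em non-isolating}, meaning that the closure of every component of its complement in $\Sigma - \Gamma$ meets $\Gamma$. A non-isolating closed curve disjoint from $\Gamma$ can be given an annular neighborhood $[-1,1] \times S^1$ with foliation $s\,d\theta$.
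\item[(C2)] If $\Sigma \neq S^2$, its invariant neighborhood is tight if and only if $\Gamma$ has no contractible closed curve.
\item[(C3)] A surface with standard collars becomes convex after a $C^\infty$--small perturbation of its interior. Convexity persists under small changes of the contact structure away from $\bdry\Sigma$.
\item[(C4)] A tight structure on a handlebody is determined up to isotopy rel boundary by the dividing sets on convex disks that cut it into balls. This follows from (C1) and Eliashberg's uniqueness theorem for the ball \cite{eliashberg}.
\item[(C5)] The number $\chi(\Sigma_+) - \chi(\Sigma_-)$ is the Euler number of the contact structure on $\Sigma$ relative to the tangent field of $\bdry\Sigma$.
\end{itemize}

\subsection{Bypasses}

An {\em arc of attachment} $\delta$ is an arc in $\Sigma$ that meets $\Gamma$ transversally in three points $p_1, p_2, p_3$, of which $p_1$ and $p_3$ are its ends. Its {\em halves} are the subarcs $p_1p_2$ and $p_2p_3$. Pushing $\Sigma$ across a bypass along $\delta$ changes $\Gamma$ only in a disk around $\delta$, where $\Gamma$ has three strands. The ends of strands $1$ and $2$ become joined on one side of $\delta$, the ends of strands $2$ and $3$ become joined on the other side, and the remaining two ends are joined to each other. Whether $1$ and $2$ are joined on the left or the right depends only on the side of $\Sigma$ on which the bypass lies. We use three facts from \cite{honda, hondagluing}.
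\begin{itemize}
\item[(B1)] The existence of a bypass along $\delta$ on a given side of $\Sigma$ depends only on the isotopy class of $\delta$ as an arc of attachment. It is unaffected by changing the foliation as in (C1).
\item[(B2)] Let $D$ be a convex disk with boundary on $\Sigma$ and at least two dividing arcs. An outermost dividing arc of $D$ cuts off a single point of $\bdry D \cap \Gamma$. There is then a bypass along the subarc of $\bdry D$ through this point and its two neighbors.
\item[(B3)] Suppose $\delta$ is {\em trivial}: one of its halves cobounds a bigon with $\Gamma$, and the move does not change the isotopy class of $\Gamma$. Then a bypass along $\delta$ exists in any invariant neighborhood of $\Sigma$.
\end{itemize}

The next lemma is the bypass rotation of \cite{HKMpinwheels}.

\begin{lemma}\label{lem:rotation}
Suppose there is a bypass along $\delta$. Let $\delta'$ be an arc of attachment disjoint from $\delta$ whose first half runs parallel to the first half of $\delta$, on the side where strands $1$ and $2$ become joined. Then there is a bypass along $\delta'$ on the same side of $\Sigma$.
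\end{lemma}

\begin{proof}
Say this side of $\delta$ is the left. After the move along $\delta$, the first two strands met by $\delta'$ are joined just to the right of $\delta'$. The move along $\delta'$ joins them to the left of $\delta'$ and splices the old joining arc into the third strand. Thus $\delta'$ has become trivial, and a bypass along it exists by (B3). The contact structure swept out by the first move is invariant near $\delta'$, so this bypass extends back to $\Sigma$.
\end{proof}

\subsection{Meanders}

A {\em matching} of $2n$ points on a circle is an isotopy class of $n$ disjoint arcs in the disk that join them in pairs. The number of matchings is $C_n = \binom{2n}{n} - \binom{2n}{n-1}$. Two matchings $d$ and $e$, drawn on the two hemispheres of a sphere, form some number $c(d,e) \geq 1$ of closed curves. Let $G_n$ be the $C_n \times C_n$ matrix whose $(d,e)$ entry is $1$ if $c(d,e)=1$ and is $0$ otherwise.

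\begin{prop}[\cite{DGG}]\label{prop:meander}
The matrix $G_n$ is invertible over $\Q$.
\end{prop}

\begin{proof}
Put $b_j = \binom{2n}{n-j}$, and define the polynomials $U_j$ by $U_j(2\cos\theta) = \sin((j+1)\theta)/\sin\theta$. The meander determinant formula of \cite{DGG} states that
\[ \det\big(q^{c(d,e)}\big) = \prod_{j=1}^n U_j(q)^{\,b_j - 2b_{j+1} + b_{j+2}}. \]
At $q=0$, the polynomial $U_j$ has a simple zero if $j$ is odd and is non-zero if $j$ is even. Since $b_0 - 2b_1 + 2b_2 - \dots = 0$, the determinant vanishes there to order exactly
\[ b_1 - 2b_2 + 2b_3 - \dots = b_0 - b_1 = C_n. \]
Dividing every entry by $q$ and setting $q=0$ therefore gives a matrix with non-zero determinant. This matrix is $G_n$.
\end{proof}

The coefficients matter here, as $\det G_3 = -2$.

\section{Basics on Layers}\label{sec:layers}

\subsection{Layers and their pairing}

Fix a compact connected surface $\Sigma$ with non-empty boundary, and a convex foliation $F_0$ on it with $\bdry$--parallel dividing set $\Gamma_0$. The half-disks cut off by $\Gamma_0$ have connected complement and hence all have the same sign. Orient $\Sigma$ so that they are negative. In this section a {\em foliation} is a convex characteristic foliation on $\Sigma$ that agrees with $F_0$ near $\bdry\Sigma$.

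\begin{defn}
A {\em layer} from $F$ to $F'$ is an isotopy class of contact structures on $\Sigma \times [0,1]$ that induce $F$ on the bottom, $F'$ on the top, and the foliation $\cos(nx)\,dt$ of the standard collars on $\bdry\Sigma \times [0,1]$. We write $XY$ for the layer obtained by stacking $Y$ on top of $X$. The invariant layer from $F$ to $F$ is an identity for stacking and is denoted $1$.
\end{defn}

\begin{defn}
Let $\calL(F)$ be the rational vector space with basis the tight layers from $F_0$ to $F$. Let $\calU(F)$ be the one with basis the tight layers from $F$ to $F_0$. An overtwisted layer is regarded as the zero vector. Define a bilinear pairing on $\calL(F) \times \calU(F)$ by setting, for layers $X$ and $Y$,
\[ \langle X, Y\rangle = 1 \mbox{ if $XY$ is tight}, \qquad \langle X,Y \rangle = 0 \mbox{ otherwise}. \]
\end{defn}

Stacking with a layer $B$ from $F$ to $F'$ defines linear maps $\calL(F) \to \calL(F')$ and $\calU(F') \to \calU(F)$, and
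\begin{equation}\label{eq:adjoint}
\langle XB, Y\rangle = \langle X, BY\rangle.
\end{equation}
The goal of this section is the following theorem.

\begin{thm}\label{thm:perfect}
For every foliation $F$, the spaces $\calL(F)$ and $\calU(F)$ are finite dimensional and the pairing between them is perfect.
\end{thm}

By Giroux flexibility, foliations with isotopic dividing sets are joined by an invertible layer. So in proving the theorem we may replace $F_0$ or $F$ by any foliation with the same dividing set.

A {\em system} $\calA$ is a finite set of disjoint annuli with non-contractible cores in the interior of the positive region of $\Gamma_0$. Let $\Gamma_\calA$ be the union of $\Gamma_0$ and the boundaries of these annuli. The annuli are negative regions of $\Gamma_\calA$.

\begin{lemma}\label{lem:systems}
If $\calL(F)$ or $\calU(F)$ is non-zero, then the dividing set of $F$ is isotopic to $\Gamma_\calA$ for some system $\calA$.
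\end{lemma}

\begin{proof}
By (C2) there is no contractible closed dividing curve. Let $m$ be the number of arcs of $\Gamma_0$. The dividing set of $F$ also has $m$ arcs, so $\chi(\Sigma_+) + \chi(\Sigma_-) = \chi(\Sigma) + m$ for both foliations. By (C5) they also have the same value of $\chi(\Sigma_+) - \chi(\Sigma_-)$. Hence $\chi(\Sigma_-) = m$ for $F$.

Now $\Sigma_-$ meets $\bdry\Sigma$ in $m$ intervals. A negative region containing one of them has $\chi \leq 1$, and any other has $\chi \leq 0$. So each interval lies in its own disk, and the other negative regions are annuli.
\end{proof}

A {\em family} in $\calA$ is a maximal set of parallel annuli. Its annuli are linearly ordered, and consecutive ones are separated by annular positive regions. A {\em dead end} of $\calA$ is a positive region of $\Gamma_\calA$ that is disjoint from $\bdry\Sigma$ and has connected boundary.

\subsection{A single family}

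We first construct some layers. Suppose $F$ is given by $s\,d\theta$ on an annulus $V = [-1,1] \times S^1$ in a positive region. For $k \geq 1$, choose $\phi(s)$ with $\phi'>0$ that equals $\arctan s$ near $s=-1$ and $2\pi k + \arctan s$ near $s=1$. Let $F^k$ be the foliation that agrees with $F$ outside $V$ and is induced on $V$ by $\cos\phi\,dt + \sin\phi\,d\theta$. Its dividing set has $k$ additional negative annuli.

\begin{lemma}\label{lem:model}
To each matching $d$ of $2k+2$ points one can assign a layer $x_d$ from $F$ to $F^k$ and a layer $y_d$ from $F^k$ to $F$ with the following property. If $c(d,e)=1$ then $x_d y_e = 1$, and otherwise $x_d y_e$ is overtwisted.
\end{lemma}

\begin{proof}
The layers are invariant outside $V \times [0,1]$. Write $V \times [0,1] = Q \times S^1$, where $Q$ is the rectangle with coordinates $(s,t)$. There we use the circle invariant forms $u\,d\theta + \beta$ of Lutz and Giroux \cite{lutz, giroux}, with $u$ a function and $\beta$ a $1$--form on $Q$. For the appropriate orientation of $Q$, the contact condition is
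\[ u\,d\beta + \beta \wedge du > 0. \]

For $x_d$, prescribe the form to be $dt + s\,d\theta$ near the bottom and sides of $Q$, and a positive multiple of $\cos\phi\,dt + \sin\phi\,d\theta$ near the top. Then $u$ has one zero on the bottom and $2k+1$ zeros on the top. Draw $d$ in $Q$ with these endpoints. Extend $u$ so that it vanishes transversally along $d$ and nowhere else, and extend $\beta$ near $d$ so that the contact condition holds. On a component of $Q-d$, the condition says that $\beta/u$ is a primitive of a positive area form. Since $\beta/u$ blows up along $d$, Stokes' theorem gives no obstruction to extending it over the component. This defines $x_d$. The layer $y_e$ is defined in the same way with top and bottom exchanged.

For $x_d y_e$, the zero set of $u$ consists of one arc from bottom to top and $c(d,e)-1$ closed curves. It is the dividing set of the convex rectangles $\{\theta = \mathrm{const}\}$. If there is a closed curve, Giroux's criterion gives an overtwisted disk. If there is none, then after an isotopy of the rectangle and a rescaling of the form, both fixed near the boundary, we have $u=s$. For fixed $u$ the contact condition is convex in $\beta$. Linear interpolation thus joins the form to $dt + s\,d\theta$, and $x_d y_e = 1$.
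\end{proof}

To show that there are no other layers we cut along disks. Consider a tight layer from $F_0$ to a foliation with dividing set $\Gamma_\calA$, and round its corners. On each component of $\bdry\Sigma \times [0,1]$, the vertical dividing arcs join the top and bottom copies of $\Gamma_0$ into a single curve that goes once around. The remaining dividing curves are those bounding the annuli of $\calA$ on top. In particular, the half-disks on top all lie in one negative region, which is isotopic to $\Sigma \times \{0\}$.

Let $c$ be a properly embedded arc in $\Sigma$ that begins and ends in half-disks, crosses $\Gamma_0$ only twice, and passes through annuli of $\calA$ a total of $j$ times. Close up $c \times \{1\}$ by an arc in the negative region just described, so that it bounds a disk $D_c$ isotopic to $c \times [0,1]$. We make $D_c$ convex with Legendrian boundary. Its dividing set is then a matching of $2j+2$ points, of which $2j+1$ lie between consecutive points of $c \cap \Gamma_\calA$ and one lies on the closing arc. Everything here applies equally to layers ending at $F_0$, with top and bottom exchanged.

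\begin{lemma}\label{lem:onefamily}
The only tight layer from $F_0$ to $F_0$ is $1$. Moreover, Theorem~\ref{thm:perfect} holds for $\Gamma_\calA$ if $\calA$ is a single family and every component of the complement of its core meets $\bdry\Sigma$.
\end{lemma}

\begin{proof}
If $\calA$ is empty, take disjoint arcs $c$ that cut $\Sigma$ into a disk. Each $D_c$ has a single dividing arc, so (C4) gives the first statement.

Now let $\calA$ be a family of $k$ annuli as in the second statement. By hypothesis there are disjoint arcs missing $\calA$ that cut $\Sigma$ into disks and one annulus containing $\calA$. Each boundary circle of this annulus meets $\bdry\Sigma$, so we may add a spanning arc $c_0$ of it. Slide the endpoints of all the arcs into half-disks. The corresponding disks cut $\Sigma \times [0,1]$ into balls, and only $D_{c_0}$ has more than one dividing arc. By (C4), both $\calL(F)$ and $\calU(F)$ have dimension at most $C_{k+1}$.

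The core of the family is non-isolating. By (C1) we may assume that $F_0$ is $s\,d\theta$ near it and that $F = F_0^k$. By Lemma~\ref{lem:model} the matrix $(\langle x_d, y_e\rangle)$ is $G_{k+1}$, which is invertible by Proposition~\ref{prop:meander}. So the $x_d$ and the $y_e$ are bases, and the pairing is perfect.
\end{proof}

\subsection{Several families}

Let $\calA$ be a non-empty system without dead ends. Since $\Sigma$ is connected, some family $\calK$ is adjacent to a positive region that meets $\bdry\Sigma$. Call that the {\em outer} side of $\calK$, and let $P$ be the positive region on the other side. Put $\calA' = \calA - \calK$. Deleting $\calK$ merges regions only into one that meets $\bdry\Sigma$, so $\calA'$ has no dead ends either.

Let $\Omega$ be the positive region of $\Gamma_{\calA'}$ that contains $\calK$. Form a subsurface $S$ from the union of $\Omega$ and its adjacent half-disks as follows. Replace each closed dividing curve $\sigma \subset \bdry\Omega$ by a nearby curve that lies in $\Omega$ except for one small finger pushed across $\sigma$. Then $\Gamma_{\calA'} \cap S$ is $\bdry$--parallel in $S$, meets every component of $\bdry S$, and cuts off negative half-disks. Each component of the complement in $S$ of the core of $\calK$ meets $\bdry S$, because $P$ either meets $\bdry\Sigma$ or has a second boundary component. Thus Lemma~\ref{lem:onefamily} applies to $\calK$ in $S$.

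Choose foliations $F$ and $F'$ with dividing sets $\Gamma_\calA$ and $\Gamma_{\calA'}$ that agree outside $S$ and near $\bdry S$, and for which $\bdry S$ is Legendrian with standard collars. We regard a layer over $S$ as a layer over $\Sigma$ by extending it invariantly.

\begin{lemma}\label{lem:factor}
Every tight layer from $F_0$ to $F$ has the form $X'x$, where $X'$ is a tight layer from $F_0$ to $F'$ and $x$ is a tight layer over $S$ from $F'$ to $F$. Likewise, every tight layer from $F$ to $F_0$ has the form $yY'$, where $y$ is a tight layer over $S$ from $F$ to $F'$ and $Y'$ is a tight layer from $F'$ to $F_0$.
\end{lemma}

\begin{proof}
The two statements have the same proof, so let $X$ be a tight layer from $F_0$ to $F$.

Say that an arc of attachment in $S$ {\em removes} an annulus $A \in \calK$ if its first half crosses $A$ and its last point lies on a dividing curve or arc $\sigma$ not contained in $\bdry A$. The move along such an arc cuts $A$ open and splices the resulting curve into $\sigma$ as a long finger. Up to isotopy in $S$, its effect is to delete $\bdry A$ from the dividing set. We claim that $X$ contains a bypass for its top along an arc that removes some annulus of $\calK$.

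First suppose $P$ meets $\bdry\Sigma$. Choose an arc $c \subset S$ that crosses each annulus of $\calK$ once. The disk $D_c$ has at least two outermost dividing arcs, and one of them avoids the point on the closing arc. By (B2) there is a bypass along a subarc $\delta$ of $c$ whose middle point lies on the boundary of an annulus $A \in \calK$. One half of $\delta$ crosses $A$. As $c$ crosses $A$ only once, $\delta$ removes $A$.

Now suppose $P$ is disjoint from $\bdry\Sigma$. Let $A_0$ be the annulus of $\calK$ adjacent to $P$, and let $\sigma_0$ be their common boundary curve. The region $P$ has another boundary component, and it is not an annulus because $\calK$ is maximal. So there is an arc $w \subset P \cap S$ with both ends on $\sigma_0$ such that every component of $P-w$ meets $\bdry P - \sigma_0$. Indeed, take $w$ non-separating if $P$ has positive genus, and otherwise let $w$ separate two of the other boundary components.

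Let $c \subset S$ come in from $\bdry\Sigma$ on the outer side, cross $\calK$, follow $w$, cross $\calK$ again, and return to $\bdry\Sigma$. As before, $D_c$ gives a bypass along a subarc $\delta$ of $c$, one half of which crosses an annulus of $\calK$. This arc removes that annulus unless its halves are a spanning arc of $A_0$ and the arc $w$.

In this last case, let $\delta'$ cross $A_0$ parallel to $\delta$ on the side specified in Lemma~\ref{lem:rotation}. By the choice of $w$, we can continue $\delta'$ through $(P-w) \cap S$ until it ends on another component of $\bdry P$, inside the finger. Lemma~\ref{lem:rotation} gives a bypass along $\delta'$, and $\delta'$ removes $A_0$. This proves the claim.

By (B1), pushing the top of $X$ across the bypass writes $X = X_1x_1$, where $x_1$ is a layer over $S$ and the top of $X_1$ has one annulus fewer in $\calK$. Repeat until $\calK$ is exhausted. Then insert an invertible layer over $S$ and its inverse to make the intermediate foliation equal to $F'$. The resulting factors are tight because they lie in $X$.
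\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
By Lemma~\ref{lem:systems} we may assume that $F$ has dividing set $\Gamma_\calA$.

Suppose first that $\calA$ has no dead ends. We induct on the number of families, starting from the first statement of Lemma~\ref{lem:onefamily}. Use the notation of Lemma~\ref{lem:factor}. By Lemma~\ref{lem:onefamily} for $S$, each $xy$ is either overtwisted or equal to $1$. Hence
\[ \langle X'x,\ yY'\rangle = \langle x, y\rangle\,\langle X', Y'\rangle, \]
where $\langle x,y\rangle$ is the pairing of layers over $S$. The matrix of these numbers, with rows indexed by pairs $(X',x)$ and columns by pairs $(y,Y')$, is a tensor product of two finite matrices. One is invertible by Lemma~\ref{lem:onefamily} and the other by induction. By Lemma~\ref{lem:factor}, the vectors $X'x$ span $\calL(F)$ and the vectors $yY'$ span $\calU(F)$. They are therefore bases, and the pairing is perfect.

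Now let $\calA$ be arbitrary. A dead end is not a disk, so it contains a curve that does not separate it. Choose one such curve in each dead end. These curves are non-isolating, so we may assume $F$ is $s\,d\theta$ near each of them. Adding a negative annulus along each gives a foliation $F^+$ whose system has no dead ends. Lemma~\ref{lem:model} with $k=1$ provides layers $I$ from $F$ to $F^+$ and $J$ from $F^+$ to $F$ with $IJ=1$.

The map $v \mapsto vI$ embeds $\calL(F)$ in $\calL(F^+)$, so $\calL(F)$ is finite dimensional. If $v$ pairs trivially with $\calU(F)$, then $vI$ pairs trivially with $\calU(F^+)$ by \eqref{eq:adjoint}. Thus $vI=0$ and $v = vIJ = 0$. The same argument applies to $\calU(F)$, using $v \mapsto Jv$.
\end{proof}

\section{Gluing along Convex Surfaces}\label{sec:gluing}

\subsection{An invariant of contact structures}\label{sec:invariant}

Let $\Sigma$ and $F_0$ be as in section~\ref{sec:layers}, and suppose $\Sigma$ is properly embedded in a compact manifold $M$. Fix a bicollar $\Sigma \times [-1,1]$. Fix also a germ of contact structure along $\bdry M$ that makes $\bdry M$ convex and has the standard collar form near $\bdry\Sigma \times [-1,1]$. All contact structures on $M$ below have this germ.

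Let $N$ be $M$ cut along $\Sigma = \Sigma \times \{0\}$. Let $\calT(N)$ be the set of isotopy classes of tight contact structures on $N$ that induce $F_0$ on both copies of $\Sigma$ and the given foliation on the rest of $\bdry N$. Write $\Q\calT(N)$ for the rational vector space with this basis. Again an overtwisted structure is regarded as $0$.

Let $\xi$ be any contact structure on $M$. Call a function $f \colon \Sigma \to (-1,1)$ {\em admissible} for $\xi$ if it is constant near $\bdry\Sigma$ and its graph is convex. By (C3), there are admissible functions arbitrarily close to any constant. Projection identifies the characteristic foliation of the graph with a foliation $F_f$ on $\Sigma$.

Cut $M$ along the graph of $f$. Given a layer $X$ from $F_0$ to $F_f$ and a layer $Y$ from $F_f$ to $F_0$, attach $X$ beneath the upper side of the cut and $Y$ above the lower side. Identify the result with $N$ by a diffeomorphism that is the identity off the bicollar, preserves vertical lines, and near $\bdry\Sigma$ only reparametrizes $t$. Such diffeomorphisms preserve the boundary foliation, and any two are joined by linear interpolation. We obtain a well-defined element
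\[ [X \,|\, \xi,f \,|\, Y] \in \Q\calT(N), \]
and we extend this expression bilinearly in $X$ and $Y$.

\begin{defn}
As $X$ runs over the tight layers from $F_0$ to $F_f$, let $X^\vee \in \calU(F_f)$ be the dual basis provided by Theorem~\ref{thm:perfect}. Define
\[ \rho(\xi,f) = \sum_X\, [X \,|\, \xi,f \,|\, X^\vee] \ \in\ \Q\calT(N). \]
\end{defn}

\begin{example}
Suppose the graph of $f$ has a single negative annulus, with non-isolating core. The matrix $G_2$ has zeros on the diagonal and ones off it. In the notation of Lemma~\ref{lem:model}, with the two matchings labeled $1$ and $2$, we get $\rho(\xi,f) = [x_1 \,|\, \xi,f \,|\, y_2] + [x_2 \,|\, \xi,f \,|\, y_1]$.
\end{example}

\begin{lemma}\label{lem:height}
The element $\rho(\xi,f)$ does not depend on $f$.
\end{lemma}

\begin{proof}
Any two admissible functions lie below a third, so it suffices to compare admissible functions $f<g$. Let $B$ be the layer between their graphs. With $X$ and $X'$ running over the bases of $\calL(F_f)$ and $\calL(F_g)$, we claim that
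\begin{equation}\label{eq:natural}
\sum_X XB \otimes X^\vee = \sum_{X'} X' \otimes B\,X'^\vee \quad \mbox{in } \calL(F_g) \otimes \calU(F_f).
\end{equation}
To see this, pair the second factor with a basis element $X_0 \in \calL(F_f)$. The left side gives $X_0B$. By \eqref{eq:adjoint}, the right side gives $\sum_{X'} \langle X_0B, X'^\vee\rangle X' = X_0B$. Since the pairing is perfect, \eqref{eq:natural} follows.

Now remove the interior of $B$ from $M$. Attaching a layer beneath the graph of $g$ and a layer above the graph of $f$ defines a linear map $\calL(F_g) \otimes \calU(F_f) \to \Q\calT(N)$. It sends the left side of \eqref{eq:natural} to $\rho(\xi,f)$ and the right side to $\rho(\xi,g)$.
\end{proof}

We may therefore write $\rho(\xi)$.

\begin{prop}\label{prop:invariant}
The element $\rho(\xi)$ depends only on the isotopy class of $\xi$ rel boundary. If $\xi$ is overtwisted, then $\rho(\xi)=0$.
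\end{prop}

\begin{proof}
An isotopy may be taken to be constant near $\bdry M$. So for the first statement it is enough to show that $\rho(\xi') = \rho(\xi)$ whenever $\xi'$ is sufficiently $C^\infty$--close to $\xi$ and agrees with it near $\bdry M$.

Choose admissible functions $f<g$ for $\xi$. They remain admissible for nearby structures by (C3). Let $\alpha$ and $\alpha'$ be nearby contact forms for $\xi$ and $\xi'$ that agree near $\bdry M$. Let $h \colon M \to [0,1]$ be a fixed function that is $0$ near the graph of $f$ and $1$ near the graph of $g$. If $\xi'$ is close enough to $\xi$, then $\alpha'' = \alpha + h(\alpha' - \alpha)$ defines a contact structure $\xi''$, and the linear paths from $\alpha$ to $\alpha''$ and from $\alpha''$ to $\alpha'$ consist of contact forms. The first path is constant near the graph of $f$, and the second is constant near the graph of $g$. Using Lemma~\ref{lem:height} in the middle,
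\[ \rho(\xi,f) = \rho(\xi'',f) = \rho(\xi'',g) = \rho(\xi',g). \]

If $\xi$ has an overtwisted disk, a smooth isotopy supported in the interior of $M$ shrinks the disk and moves it off the bicollar. Hence $\xi$ is isotopic to a structure with an overtwisted disk outside the bicollar. For that structure every term in the definition of $\rho$ is zero.
\end{proof}

\subsection{The gluing theorem}

\begin{thm}\label{thm:gluing}
Let $N$ be obtained by cutting a compact $3$--manifold $M$ along a properly embedded convex surface with $\bdry$--parallel dividing set. Every tight contact structure on $N$ glues to a tight contact structure on $M$. Two tight structures on $N$ are isotopic rel boundary if the glued structures on $M$ are.
\end{thm}

\begin{proof}
By gluing one component at a time, we may assume the surface is connected. We are then in the setting of section~\ref{sec:invariant}. Let $\xi$ be obtained by gluing $\zeta \in \calT(N)$. The zero function is admissible for $\xi$, and its foliation is $F_0$. By Lemma~\ref{lem:onefamily}, the only tight layer from $F_0$ to $F_0$ is $1$, and $1^\vee = 1$. Therefore
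\[ \rho(\xi) = \zeta. \]
This is a basis vector of $\Q\calT(N)$. By Proposition~\ref{prop:invariant}, $\xi$ is tight and its isotopy class determines $\zeta$.
\end{proof}

\subsection{Other dividing sets}

For the converse we use a criterion of Honda-Kazez-Mati\'c. Suppose disjoint arcs of attachment are given on a convex surface. A {\em pinwheel} is an embedded polygon whose sides are alternately subarcs of the dividing set and halves of arcs of attachment, such that the other halves all continue past the polygon in one specified rotational direction.

\begin{thm}[\cite{HKMpinwheels}]\label{thm:pinwheel}
Let $\Sigma \neq S^2$ be a convex surface with no contractible closed dividing curve. Attach bypasses to one side of an invariant neighborhood along disjoint arcs. If the lifted arcs form no pinwheel in any finite cover of $\Sigma$, the result is universally tight.
\end{thm}

\begin{prop}\label{prop:converse}
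Let $\Sigma \neq S^2$ be a connected convex surface whose dividing set $\Gamma$ has no contractible closed curve and is not $\bdry$--parallel. Then there is an overtwisted contact structure on $\Sigma \times [-1,1]$ for which $\Sigma \times \{0\}$ has dividing set $\Gamma$ and cuts the manifold into two tight pieces.
\end{prop}

\begin{proof}
There is a component $\sigma$ of $\Gamma$ such that neither adjacent region is a half-disk. Each of these two regions $\Omega$ either meets another component of $\Gamma$ or has positive genus. So $\Omega$ contains an arc $a$ from $\sigma$ to $\Gamma$ that does not cobound a bigon with $\Gamma$. Let $\delta$ be an arc of attachment with these two arcs as its halves and with its middle point on $\sigma$. Attach bypasses along $\delta$ to both sides of $\Sigma$. The two half-disks form an overtwisted disk.

By Theorem~\ref{thm:pinwheel}, it remains to see that the lifts of $\delta$ to a finite cover form no pinwheel, for either rotational direction. A polygon as above lies over one region $\Omega$. It is a union of lifts of components of $\Omega$ cut along $a$, and these components must be disks disjoint from $\bdry\Sigma$. Since $a$ bounds no bigon, such a disk has two copies of $a$ in its boundary. Hence $\Omega$ is an annulus with spanning arc $a$, and the polygon is a rectangle. Both of its arcs of attachment continue past it at the side lying over $\sigma$. They therefore continue in opposite rotational directions, and the rectangle is not a pinwheel.
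\end{proof}

\section{Non-loose Boundaries of Ribbons}\label{sec:ribbons}

\subsection{Non-looseness}

In this section $(M,\xi)$ is closed. A {\em ribbon} of a Legendrian graph $\Lambda$ is a compact surface $R \supset \Lambda$ with a neighborhood $R \times (-\epsilon,\epsilon)$ on which $\xi = \ker(dt + \lambda)$. Here $\lambda$ is a Liouville form on $R$ whose Liouville field $Z$ points out of $\bdry R$ and whose backward flow shrinks $R$ onto $\Lambda$. For a Legendrian knot $L$ we take $R = [-1,1] \times S^1$ and $\lambda = s\,d\theta$, so that $\bdry R = T_+(L) \cup T_-(L)$.

\begin{lemma}\label{lem:approx}
Let $O$ be a neighborhood of $\bdry R$ disjoint from $\Lambda$. There is a Legendrian link with a standard neighborhood contained in $O$ whose exterior $E$ contains a properly embedded convex surface $\Sigma$, such that $\Lambda \subset \Sigma \subset R \cup O$ and the dividing set of $\Sigma$ is $\bdry$--parallel.
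\end{lemma}

\begin{proof}
Choose $\tau>0$ so small that $\bdry R \times [-2\tau,0] \subset O$, and round the corners of $R \times [-2\tau,0]$ inside $O$. Its boundary is transverse to the contact vector field $(t+\tau)\bdry_t + Z$ and has dividing set $\bdry R \times \{-\tau\}$. In a thin annulus around each dividing curve, take a curve isotopic to it that crosses it twice. Make these curves Legendrian by a perturbation within $O$. They bound a convex subsurface that contains $\Lambda$ and has one $\bdry$--parallel dividing arc at each boundary component. Give it standard collars and remove a thin standard neighborhood of its boundary from $M$.
\end{proof}

\begin{thm}\label{thm:ribbon}
A Legendrian graph in a closed contact $3$--manifold has tight complement if and only if the boundary of its ribbon has tight complement.
\end{thm}

\begin{proof}
Suppose $M-\Lambda$ is tight but some overtwisted disk $D$ misses $\bdry R$. Apply Lemma~\ref{lem:approx} with $O$ disjoint from $D$, so that $D \subset E$. Cutting $E$ along $\Sigma$ gives a manifold with convex boundary whose interior lies in $M-\Lambda$, and which is therefore tight. By Theorem~\ref{thm:gluing}, $E$ is tight. This is a contradiction.

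The other implication is elementary; see \cite[Lemma 1.1]{BOribbons}. The backward flow of the contact vector field $t\bdry_t + Z$ moves $\bdry R$ through transverse links into any neighborhood of $\Lambda$. Thus, if an overtwisted disk misses $\Lambda$, it misses a link transversely isotopic to $\bdry R$.
\end{proof}

Given a Legendrian knot $L$, choose a Darboux chart in which $L$ is the $x$--axis. Place the front of a small standard Legendrian unknot on top of the front of $L$, so that the two touch at one point. The ribbon of the resulting graph is the plumbing of the ribbon of $L$ with a positive Hopf band. Its boundary is a Whitehead double of $L$, twisted by the contact framing, which we call the {\em transverse Whitehead double} of $L$.

\begin{cor}\label{cor:doubles}
For a Legendrian knot $L$ in a closed overtwisted contact manifold, the following are equivalent: $L$ is non-loose; the link $T_+(L) \cup T_-(L)$ is non-loose; the transverse Whitehead double of $L$ is non-loose.
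\end{cor}

\begin{proof}
Both links bound ribbons of graphs that contain $L$ and may be taken in any neighborhood of $L$. Such a graph is non-loose exactly when $L$ is. Apply Theorem~\ref{thm:ribbon}.
\end{proof}

By \cite[Proposition 5.1.1]{BO}, it follows that if $L$ is non-loose then every Legendrian approximation of its transverse Whitehead double has infinite negative tension. That is, no number of negative stabilizations loosens it.

\subsection{Uniqueness}

\begin{thm}\label{thm:unique}
Let $R_0$ and $R_1$ be ribbons of Legendrian graphs $\Lambda_0$ and $\Lambda_1$, where $\Lambda_0$ has tight complement. Suppose a smooth ambient isotopy $\varphi_s$ moves $\bdry R_0$ through transverse links, and $\varphi_1$ takes $R_0$ to $R_1$ matching their characteristic foliations. Then there is a contactomorphism of $(M,\xi)$, smoothly isotopic to the identity, that agrees with $\varphi_1$ on $\Lambda_0$.
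\end{thm}

\begin{proof}
Since the characteristic foliation determines the germ of a contact structure, we may assume $\varphi_1$ is a contactomorphism near $R_0$. The standard neighborhood theorem for transverse links holds in families and for any normal framing. So we may deform the isotopy, keeping its ends, until every $\varphi_s$ is a contactomorphism on a neighborhood $O$ of $\bdry R_0$. Then $\varphi_s^*\xi$ is a path of contact structures equal to $\xi$ on $O$, and $\varphi_1^*\xi = \xi$ near $R_0$.

Take $E$ and $\Sigma$ from Lemma~\ref{lem:approx}, shrinking $O$ if necessary. The structures $\xi$ and $\varphi_1^*\xi$ agree near $\Sigma$ and are isotopic on $E$ rel boundary. The first is tight on $E$ by Theorem~\ref{thm:gluing}, and hence so is the second. By the last assertion of that theorem, they are isotopic rel boundary on $E$ cut along $\Sigma$. Gray's theorem gives a diffeomorphism $\psi$ of $M$ that is isotopic to the identity, fixes $\Sigma$ and $M-E$, and satisfies $\psi^*\varphi_1^*\xi = \xi$. The required contactomorphism is $\varphi_1 \circ \psi$.
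\end{proof}

\begin{cor}\label{cor:complete}
Let $L_0$ and $L_1$ be oriented Legendrian knots with tight, hyperbolic complements in a closed contact manifold. If the ordered links $T_+(L_i) \cup T_-(L_i)$ are transversely isotopic, then a contactomorphism smoothly isotopic to the identity takes $L_0$ to $L_1$. In the standard $3$--sphere, $L_0$ and $L_1$ are Legendrian isotopic.
\end{cor}

\begin{proof}
After a contact isotopy, the ribbons $R_0$ and $R_1$ have the same ordered boundary $T$. The JSJ decomposition of the exterior of $T$ consists of the exterior of $L_0$ and a piece $P \times S^1$, where $P$ is a pair of pants. An annulus joining the two components of $T$ is essential, so it is isotopic to a vertical annulus in $P \times S^1$ \cite{jacoshalen}. There is only one isotopy class of arcs in $P$ joining two given boundary components. Hence $R_0$ is smoothly isotopic to $R_1$ rel $T$.

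A further isotopy along the annulus matches the two foliations $s\,d\theta$, taking $L_0$ to $L_1$. It preserves orientations because it preserves the ordering of $T$. Now apply Theorem~\ref{thm:unique}. The last statement follows because every co-orientation preserving contactomorphism of the standard $3$--sphere is contact isotopic to the identity \cite{eliashberg}.
\end{proof}

\section{Problems and Questions}\label{sec:prob}

Proposition~\ref{prop:converse} shows that there is no unconditional gluing theorem along closed surfaces of positive genus. However, a closed convex surface whose negative regions are all annuli closely resembles the surfaces of section~\ref{sec:layers}.

\begin{problem}
Construct an analogue of $\rho$ for closed surfaces with extremal Euler class, extending the results of \cite{HKMhyperbolic} beyond universally tight structures.
\end{problem}

Theorem~\ref{thm:ribbon} is only qualitative. Pushing $L$ off itself shows that the depth of $T_+(L) \cup T_-(L)$, in the sense of \cite{BO}, is at most twice that of $L$.

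\begin{question}
Is it always exactly twice that of $L$? How are the tensions of the two related?
\end{question}

The weights in the definition of $\rho$ are not integers in general.

\begin{question}
Is there a contact structure $\xi$ for which $\rho(\xi)$ has a non-integral coefficient?
\end{question}

\begin{question}
Can the contactomorphism in Theorem~\ref{thm:unique} be taken to be contact isotopic to the identity?
\end{question}

\end{document}
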